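\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\G{\Gamma}
\def\D{\Delta}
\def\wh{\widehat}
\def\ov{\overline}
\def\HH{\mathbb{H}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\<{\langle}
\def\>{\rangle}
\def\onto{\twoheadrightarrow}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title{Kleinian groups, finite quotients, and elements of prime-power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridson and Reid proved that a lattice in $\PSL(2,\C)$ never has the same
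profinite completion as a finitely generated proper subgroup, and that a proper
subgroup of finite index in a finitely generated, non-elementary Kleinian group
$\G$ has a finite quotient that $\G$ lacks. We give a short proof of both
theorems. It does not use Liu's finiteness theorem, Mostow--Prasad rigidity,
cohomological goodness or $\ell_2$-betti numbers. Apart from virtual fibering,
which the original proof also needs, the tools are classical.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

To show that a group $\G$ is determined by its finite quotients, one must in
particular be able to tell $\G$ apart from its own subgroups. This cannot always
be done: a product $G\times\Z$ is isomorphic to subgroups of every finite index.
Bridson and Reid \cite{BR} showed that it can be done for hyperbolic
$3$-orbifolds, and they used this to construct profinitely rigid groups. The
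purpose of this article is to give a simpler proof of their two main theorems.

\begin{thmA}[Bridson--Reid]\label{tA}
If $H$ is a finitely generated, proper subgroup of a Kleinian group $\G$ of finite
co-volume, then $\wh{H}\not\cong\wh{\G}$.
\end{thmA}

\begin{thmA}[Bridson--Reid]\label{tB}
If $H$ is a proper subgroup of finite index in a finitely generated,
non-elementary Kleinian group $\G$, then some finite quotient of $H$ is not a
quotient of $\G$.
\end{thmA}

The hard case is that of a subgroup of finite index in a lattice. In \cite{BR}, a
failure of Theorem \ref{tB} is first converted into an epimorphism
$\wh\G\onto\wh H$ with finite kernel. The kernel is shown to be trivial using
goodness, which comes from virtual fibering, and a theorem of Minasyan and
Zalesskii \cite{MZ}. Iteration and Mostow--Prasad rigidity then produce infinitely
many hyperbolic manifolds whose fundamental groups have the same profinite
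completion, and this is forbidden by a deep theorem of Liu \cite{Liu}. Groups of
infinite co-volume are handled with L\"uck approximation and the calculations of
\cite{LL}. Recent preprints of Xu \cite{Xu} and Hou \cite{Hou} strengthen Liu's
theorem to profinite rigidity among lattices. Quoting them removes the iteration,
but makes the proof depend on a still harder theorem.

Our proof never compares the completions of two different lattices. It starts from
the observation that if the image of an endomorphism of a finite group has index
less than a prime $q$, then a power of the endomorphism fixes every element of
$q$-power order. The kernel of this power must commute with all such elements. So
we consider, in a profinite group $G$, the subgroup $Z_q(G)$ of elements that
centralise every pro-$q$ subgroup. The observation reduces Theorem \ref{tB} to the
following statement (see Proposition \ref{p:supplement}).

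\begin{thmA}\label{tC}
If $\G$ is a finitely generated, non-elementary Kleinian group and $q$ is an odd
prime, then $Z_q(\wh\G)=1$.
\end{thmA}

In infinite co-volume, this follows from a Riemann--Hurwitz calculation. For a
lattice, we apply that case to a virtual fibre, deduce that $Z_q(\wh\G)$
centralises the fibre group, and finish by comparing traces of integer matrices.

Several of the ingredients have precedents. The closest is C.~D.~Reid's study of
endomorphisms of profinite groups \cite{Re}. The splitting used in Proposition
\ref{p:supplement} is Fitting's lemma, of which \cite[Theorem A]{Re} is the
profinite version. It is also noted in \cite[\S2]{Re} that passage to an open
subgroup affects only finitely many primes. Using the structure theory of
contraction groups \cite{GW}, Reid proves that a finitely generated profinite
group isomorphic to a proper open subgroup has an infinite abelian normal
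subgroup. One could approach Theorem \ref{tA} by combining this with the work of
Wilton and Zalesskii on hierarchies and profinite trees \cite{WZ}; we shall need
neither theory. Lemma \ref{l:hurwitz} adapts Hurwitz's theorem on automorphisms of
surfaces, and using the homology of finite covers to control centralisers is a
familiar device in anabelian geometry (cf.~\cite{Mo}). Lemma \ref{l:monodromy} can
be deduced from Paris's work on residual $p$ properties of surface groups
\cite{Pa}. We prove it directly, in the spirit of Grossman \cite{Gr} and
Bass--Lubotzky \cite{BL}.

Section \ref{s:prelim} lists the background that we assume, and Section
\ref{s:general} contains the general group theory. Theorem \ref{tC} is proved in
Section \ref{s:C}, and Theorems \ref{tA} and \ref{tB} are deduced from it in
Section \ref{s:AB}.

\section{Preliminaries}\label{s:prelim}

\subsection{Profinite completions}
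We use \cite{RZ} as a general reference. Let $\G$ be finitely generated, and write
$\ov K$ for the closure in $\wh\G$ of the image of $K<\G$. The map $K\mapsto\ov K$
is an index-preserving bijection from the subgroups of finite index in $\G$ to the
open subgroups of $\wh\G$, and for such subgroups $\ov K=\wh K$. Thus an
isomorphism $\wh\G_1\cong\wh\G_2$ matches the finite-index subgroups of $\G_1$
with those of $\G_2$, preserving inclusions, indices, finite quotients and first
betti numbers. By \cite{NS}, an abstract isomorphism of finitely generated
profinite groups is continuous, so it does not matter in which sense Theorem
\ref{tA} is read.

If $\psi:\D\onto\Z$ has finitely generated kernel $\Sigma$, then
\begin{equation}\label{e:exact}
1\to\wh\Sigma\to\wh\D\overset{\wh\psi}{\longrightarrow}\wh\Z\to1
\end{equation}
is exact. Indeed, completion is right exact, and each finite-index subgroup of
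$\Sigma$ contains a characteristic one $K$, which is the intersection of $\Sigma$
with the finite-index subgroup $K\rtimes\Z$ of $\D$.

\subsection{Kleinian groups}
A {\em Kleinian group} is a discrete subgroup of $\PSL(2,\C)$. It is
{\em elementary} if it is virtually abelian, and a {\em lattice} if it has finite
co-volume. Finitely generated Kleinian groups are residually finite and virtually
torsion-free (Malcev, Selberg). The one deep result that we need about them is the
Virtual Fibering Theorem.

\begin{theorem}[Agol \cite{Ag1,Ag2}, Wise \cite{Wi}]\label{t:fibre}
Every complete hyperbolic $3$-manifold of finite volume has a finite cover that
fibres over the circle, with fibre a surface of finite type.
\end{theorem}

Finite covers of fibred manifolds are fibred. So each finite-index subgroup of a
lattice $\G$ contains a finite-index subgroup $N\triangleleft\G$ with an
epimorphism $N\onto\Z$ whose kernel is a {\em surface group}. By this we mean a
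non-abelian free group of finite rank, or the fundamental group of a closed
orientable surface of genus at least $2$.

\subsection{Euler characteristics}
We recall the proof of a standard fact.

\begin{lemma}\label{l:euler}
Let $N$ be a finitely generated, torsion-free, non-elementary Kleinian group of
infinite co-volume. Then $X=\HH^3/N$ has the homotopy type of a finite complex, and
$\chi(X)=1-b_1(X)+b_2(X)<0$.
\end{lemma}

\begin{proof}
By Scott's theorem \cite{Sc}, there is a compact $3$-manifold $Y\subset X$ whose
inclusion is an isomorphism on $\pi_1$. As $X$ is irreducible, we can add balls to
make $Y$ irreducible, and then $Y\simeq X$. Since $2\chi(Y)=\chi(\partial Y)$ and
$\partial Y$ contains no spheres, we need only exclude the possibility that
$\partial Y$ consists of tori. These tori would be incompressible, because $Y$ is
not a solid torus. Each would therefore cut off a rank two cusp of $X$, on the side
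away from $Y$ because $N$ is not abelian. But then $X$ would have finite volume.
\end{proof}

We also need the Riemann--Hurwitz formula for non-compact spaces, which is due to
Floyd \cite{Fl}; see also \cite[\S III.4]{Bre}.

\begin{theorem}[Floyd]\label{t:floyd}
Let $t$ be an automorphism of prime order $p$ of a finite-dimensional simplicial
complex $X$, with fixed set $F$. If $H_*(X,\F_p)$ is finite-dimensional, then so
are $H_*(F,\F_p)$ and $H_*(X/\<t\>,\F_p)$, and the Euler characteristics over
$\F_p$ satisfy
$$p\,\chi(X/\<t\>)=\chi(X)+(p-1)\,\chi(F).$$
\end{theorem}

\section{Two observations about $q$-elements}\label{s:general}

Let $q$ be a prime. An element of a profinite group $G$ is a {\em $q$-element} if
its order is a power of $q$ in every continuous finite quotient. Thus $Z_q(G)$ is
the centraliser of the set of $q$-elements; it is closed and normal in $G$. If
$K<G$ is closed and $\pi:G\onto G'$ is continuous, then
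\begin{equation}\label{e:Z}
Z_q(G)\cap K\subseteq Z_q(K)\qquad\text{and}\qquad\pi(Z_q(G))\subseteq Z_q(G').
\end{equation}
The first inclusion is obvious. The second holds because every $q$-element of $G'$
lifts to a $q$-element of $G$, namely the $q$-part of any preimage.

\begin{proposition}\label{p:supplement}
Let $H$ be a subgroup of finite index $d$ in a finitely generated group $\G$, and
let $q>d$ be prime. If $\G$ maps onto every finite quotient of $H$, then
$\wh\G=\ov H\,Z_q(\wh\G)$.
\end{proposition}

\begin{proof}
Let $\G_n$ be the intersection of the normal subgroups of index at most $n$ in
$\G$, and let $R$ be the image of $H$ in the finite group $Q=\G/\G_n$. By
hypothesis there is an epimorphism $\G\onto R$. It kills $\G_n$, because $R<Q$
embeds in a product of groups of order at most $n$. So there is an endomorphism
$\phi$ of $Q$ with image $R$.

For all $i\ge0$ we have $[\phi^i(Q):\phi^{i+1}(Q)]\le[Q:R]<q$. A $q$-element acts
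trivially on any set with fewer than $q$ points, so the $q$-elements of
$\phi^i(Q)$ lie in $\phi^{i+1}(Q)$. By induction, every $\phi^i(Q)$ contains all
the $q$-elements of $Q$.

As $Q$ is finite, some positive power $e$ of $\phi$ is idempotent. It fixes its
image pointwise, and hence it fixes every $q$-element. If $g\in\ker e$ and $x$ is a
$q$-element, then
$$gxg^{-1}=e(gxg^{-1})=e(x)=x.$$
So $\ker e\subseteq Z_q(Q)$, and therefore $Q=e(Q)\ker e=R\,Z_q(Q)$.

It follows that the preimage of $Z_q(\G/\G_n)$ in $\wh\G$ meets every coset of
$\ov H$. By \eqref{e:Z}, these preimages form a decreasing sequence of compact
subgroups with intersection $Z_q(\wh\G)$. Hence $Z_q(\wh\G)$ meets every coset as
well.
\end{proof}

\begin{lemma}\label{l:homology}
Let $N$ be a normal subgroup of finite index in a finitely generated group $\G$,
and let $q$ be an odd prime. Then the image of $Z_q(\wh\G)$ in $\G/N$ acts
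trivially on $H_1(N,\Q)$.
\end{lemma}

\begin{proof}
The subgroup $H_1(N,\F_q)$ of the finite group $\G/[N,N]N^q$ consists of
$q$-elements, so $Z_q(\wh\G)$ acts trivially on it, by \eqref{e:Z}. Its action on
$H_1(N,\Z)/{\rm torsion}$ is therefore by integer matrices of finite order that are
congruent to the identity mod $q$. By Minkowski's lemma, such matrices are trivial.
\end{proof}

\section{Kleinian groups: Theorem \ref{tC}}\label{s:C}

\subsection{Infinite co-volume}

\begin{lemma}\label{l:hurwitz}
Let $\G$ be a finitely generated, non-elementary Kleinian group of infinite
co-volume, and let $N\triangleleft\G$ be torsion-free of finite index. Then $\G/N$
acts faithfully on $H_1(N,\Q)$.
\end{lemma}

\begin{proof}
If not, some $t\in\G/N$ of prime order $p$ acts trivially on $H_1(X,\Q)$, where
$X=\HH^3/N$. As $t$ is a non-trivial, orientation-preserving isometry of $X$, its
fixed set $F$ is a disjoint union of circles and lines, and $X'=X/\<t\>$ is a
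non-compact $3$-manifold. By transfer $H_*(X',\Q)=H_*(X,\Q)^{t}$, so
$b_1(X')=b_1(X)$ and $b_2(X')\le b_2(X)$. Thus $\chi(X')\le\chi(X)$.

The integral homology of $X'$ is finitely generated: $\pi_1X'$ is a quotient of a
finite-index subgroup of $\G$, and $H_2(X',\Z)$ is free because $X'$ has the
homotopy type of a $2$-complex. So $\chi(X')$ can be computed over $\F_p$. Applying
Theorem \ref{t:floyd} to an invariant triangulation of $X$, and noting that
$\chi(F)\ge0$, we get
$$\chi(X)\le\chi(X)+(p-1)\chi(F)=p\,\chi(X')\le p\,\chi(X).$$
This is impossible, since $\chi(X)<0$ by Lemma \ref{l:euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC} in infinite co-volume]
By Lemmas \ref{l:homology} and \ref{l:hurwitz}, $Z_q(\wh\G)$ has trivial image in
$\G/N$ for every torsion-free $N\triangleleft\G$ of finite index. The inverse limit
of these quotients is $\wh\G$.
\end{proof}

\subsection{Lattices}
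The next lemma says that no non-zero profinite power of a hyperbolic monodromy is
inner.

\begin{lemma}\label{l:monodromy}
Let $\D$ be a Kleinian group, and suppose that the kernel $\Sigma$ of
$\psi:\D\onto\Z$ contains a surface group with finite index. If $c\in\wh\D$
centralises $\Sigma$, then $\wh\psi(c)=0$.
\end{lemma}

\begin{proof}
Suppose not, and fix a prime $p$ at which $\wh\psi(c)\in\wh\Z=\prod_p\Z_p$ has
non-zero component.

We first represent a subgroup of $\Sigma$ by integer matrices. The form
$f=x^2+y^2-3z^2$ is anisotropic over $\Q$, so the integer matrices in the identity
component of $\SO(f,\R)$ form a cocompact Fuchsian group $\Lambda<\GL(3,\Z)$. An
element of infinite order in $\Lambda$ is hyperbolic, with trace $1+2\cosh\ell$,
where $\ell$ is its translation length. The subgroup $\Lambda(p)$ of matrices
congruent to the identity mod $p$ has finite index, so it contains a closed surface
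group. Any two closed surface groups have isomorphic subgroups of finite index, and
each contains all free groups of finite rank. Hence there is an embedding
$\rho:S\hookrightarrow\Lambda(p)$ of some finite-index subgroup $S<\Sigma$, which
we may take to be characteristic.

Choose $\tau\in\D$ with $\psi(\tau)\ne0$ that acts trivially on $H_1(S,\F_p)$. Then
$S\rtimes\<\tau\>$ has finite index in $\D$. After replacing $c$ by a positive
power, we can write $c=\sigma\tau^\mu$ with $\sigma\in\ov S$ and $\mu\in\wh\Z$. The
$p$-component of $\mu$ is non-zero, so it is a unit of $\Z_p$ times a positive
integer $k$. We claim that
\begin{equation}\label{e:trace}
\tr\rho(\tau^ks\tau^{-k})=\tr\rho(s)\qquad\text{for all }s\in S.
\end{equation}

Let $P$ be a finite $p$-group that is the quotient of $S$ by a characteristic
subgroup, and let $\alpha\in\Aut(P)$ be induced by $\tau$. Since $\alpha$ is
trivial on the Frattini quotient $H_1(P,\F_p)$, its order is a power of $p$
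(Burnside). Therefore $\<\alpha^\mu\>=\<\alpha^k\>$. The image of $c$ in the finite
quotient $P\rtimes\<\alpha\>$ of $S\rtimes\<\tau\>$ centralises $P$, so
$\alpha^\mu$ is inner, and hence so is $\alpha^k$. Now, the image of $\rho(S)$ in
$\GL(3,\Z/p^j)$ is a $p$-group, so the reduction of $\rho$ mod $p^j$ factors
through such a $P$. Thus \eqref{e:trace} holds mod $p^j$ for every $j$, which
proves the claim.

Take $s\in S$ that is loxodromic in $\PSL(2,\C)$. By \eqref{e:trace}, the elements
$\rho(\tau^{kn}s\tau^{-kn})$, $n\ge0$, all have the same translation length. The
finitely generated Fuchsian group $\rho(S)$ has no parabolics, so it is convex
cocompact and has only finitely many conjugacy classes of each length. Hence there
are $m\neq n$ and $u\in S$ such that $g=\tau^{-km}u\tau^{kn}$ commutes with $s$.
Note that $\psi(g)\ne0$. But the centraliser of $s$ in $\D$ acts properly on the
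axis of $s$, so it contains $\<s\>$ with finite index, and $\psi$ vanishes on it.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC} for lattices]
Write $Z=Z_q(\wh\G)$. Theorem \ref{t:fibre} provides $N\triangleleft\G$ of finite
index and $\psi_0:N\onto\Z$ whose kernel is a surface group. Let $\D\supseteq N$ be
the kernel of the action of $\G$ on $H_1(N,\Q)$. By Lemma \ref{l:homology},
$Z\subseteq\wh\D$.

By transfer, the restriction $H^1(\D,\Q)\to H^1(N,\Q)$ is an isomorphism, so a
non-zero multiple of $\psi_0$ extends to an epimorphism $\psi:\D\onto\Z$. Its
kernel $\Sigma$ contains $\ker\psi_0$ with finite index. In particular, $\Sigma$ is
a finitely generated, non-elementary Kleinian group of infinite co-volume. From
\eqref{e:exact}, \eqref{e:Z} and the case already proved, we get
$$Z\cap\wh\Sigma\subseteq Z_q(\wh\Sigma)=1.$$
Normal subgroups of $\wh\D$ that intersect trivially commute, so $Z$ centralises
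$\Sigma$. Lemma \ref{l:monodromy} now gives $Z\subseteq\ker\wh\psi=\wh\Sigma$, and
therefore $Z=1$.
\end{proof}

\section{Proper subgroups: Theorems \ref{tA} and \ref{tB}}\label{s:AB}

\begin{proof}[Proof of Theorem \ref{tB}]
Let $d=[\G:H]\ge2$ and choose a prime $q>d$. If $\G$ mapped onto every finite
quotient of $H$, then Proposition \ref{p:supplement} and Theorem \ref{tC} would
give $\ov H=\wh\G$. But $\ov H$ has index $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Suppose $\wh H\cong\wh\G$. By Theorem \ref{tB}, $H$ has infinite index, hence
infinite co-volume. It is non-elementary, for otherwise $\wh H$ would be virtually
abelian, and so would $\G<\wh\G$. Fix a torsion-free subgroup $H_0<H$ of finite
index. Inside the corresponding subgroup of $\G$, Theorem \ref{t:fibre} provides a
finite-index subgroup $\Sigma\rtimes\Z$, where $\Sigma$ is generated by $r$
elements, say.

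For $n\ge1$, let $H_n<H_0$ be the subgroup corresponding to $\Sigma\rtimes n\Z$.
Then $[H_0:H_n]\ge n$, and Lemma \ref{l:euler} gives
$$r+1\ \ge\ b_1(\Sigma\rtimes n\Z)\ =\ b_1(H_n)\ \ge\
1-[H_0:H_n]\,\chi(\HH^3/H_0)\ \ge\ 1+n.$$
This fails when $n>r$.
\end{proof}

\end{document}
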